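# Harmonic Map Lifting and Universality of Exactly Reducible Traps for Multicomponent (3+1)D Nonlinear Schrödinger Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which stationary transverse traps allow all solutions of a (1+1)D integrable Schrödinger system to be lifted exactly to (3+1) dimensions. Kaptsov's lifting lemma supplies the traps $-\frac12|\nabla_\perp v|^2-\rho$ with a harmonic phase $v$. These have no smooth wells and are singular at every vortex. For the $N$-component Manakov system we determine all stationary pointwise liftings. With a common trap, one exists precisely when the same formula holds with a harmonic map into the sphere $S^{2N-1}$ in place of $v$. Our main theorem says that this class is universal. On any disc, every smooth potential is approximated with all its derivatives by bounded, elementary, exactly reducible traps, and the error decays faster than any power of $N$. Smooth vortex lines with any finite set of positions and charges can be prescribed at the same time. The number of components must grow, because for fixed $N$ the reducible traps are nowhere dense.

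**Keywords:** Manakov system, Gross–Pitaevskii equation, exact reduction, harmonic map, line soliton, vortex line.

## 1. Introduction

The one-dimensional nonlinear Schrödinger (NLS) equation and its vector version are integrable [1, 2], and their solitons, breathers and rogue waves are known in closed form. Trapped condensates, however, obey three-dimensional Gross–Pitaevskii (GP) equations [3], for which exact solutions are scarce.

Exact solutions are usually obtained by adapting the coefficients of the equation. Similarity transformations give rogue waves in time-dependent parabolic traps [4] and vortices under spatially modulated nonlinearity [5]. One can also compute the potential from a chosen stationary state [6]. Kaptsov [7] kept the nonlinearity constant and the traps stationary. He proved that $\psi_n=A_n(t,x)e^{iv_n(y,z)}$ lifts every solution of the one-dimensional system if $v_n$ is harmonic and $V_n=-\frac12|\nabla_\perp v_n|^2-\rho_n$.

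That condition is very restrictive. These potentials are superharmonic, so none of them is close to a parabolic well, whatever the number of components. Each vortex also requires an inverse-square singularity.

Here we remove both restrictions for the Manakov interaction. We first classify all stationary pointwise liftings (Theorem 2.2). We then prove that the traps admitting an exact lifting are **dense among all smooth potentials on any disc**, even when all components share one trap (Theorem 6.2). The error decays faster than any power of the number of components, and no fixed number suffices (Theorem 6.3). The approximating traps are smooth and bounded on the whole plane, and the lifted fields solve the equations with these traps exactly in all of space.

Several ingredients have earlier sources.

- Section 4 uses the Belavin–Polyakov maps [8].
- The potentials of Section 5 are line solitons of Veselov–Novikov type [9–11]. Exact linear superpositions of special solitons of this kind appear in [12].
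- Sigma-model solitons can be built by dressing [13, 14]. We follow instead the idea of Krichever and Nekrasov [15, 16] of deriving a quadratic constraint from the residues of a Baker–Akhiezer function.
- For traps depending on one coordinate, a density statement follows from finite-gap approximation [17] and its link with the Neumann system [18].
- In two dimensions, Krichever [19] proved the density of periodic potentials that are finite-gap at one energy. That property alone does not supply finitely many wave functions with constant total intensity, which is what a lifting requires.

To our knowledge the universality theorem and its rate are new.

Sections 3 and 4 treat one and two components. Section 5 constructs reducible traps made of any number of straight valleys and shows that the valleys decouple at high transverse wave number. Section 6 arranges the valleys to reproduce a given potential.

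## 2. Matrix Reduction and Classification of Lifting Maps

Let $\psi(t,x,y,z)\in\mathbb C^N$ satisfy

$$
i\psi_t+\tfrac12\nabla^2\psi-\mathsf V(y,z)\psi+\mathbf F(\psi)=0,\qquad \mathsf V=\operatorname{diag}(V_1,\dots,V_N). \tag{2.1}
$$

Here $\nabla^2=\partial_x^2+\Delta_\perp$, and the potentials are real and smooth. The reduced system for $A(t,x)\in\mathbb C^M$ is

$$
iA_t+\tfrac12A_{xx}+\mathbf F^{(1\mathrm D)}(A)+RA=0,\qquad R=\operatorname{diag}(\rho_1,\dots,\rho_M), \tag{2.2}
$$

with real constants $\rho_j$. The *Manakov case* is $\mathbf F=|\psi|^2\psi$, $\mathbf F^{(1\mathrm D)}=|A|^2A$. In that case the factor $e^{iRt}$ removes $R$, so (2.2) is integrable.

**Lemma 2.1 (Matrix reduction).** Let $U(y,z)$ be an $N\times M$ matrix such that $\mathbf F(UA)=U\mathbf F^{(1\mathrm D)}(A)$ for all $A$ and

$$
\tfrac12\Delta_\perp U-\mathsf VU=UR. \tag{2.3}
$$

Then $\psi=UA$ solves (2.1) whenever $A$ solves (2.2).

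**Proof.** For $\psi=UA$, the left side of (2.1) equals $U$ times the left side of (2.2). ∎

The lemma of [7] is the case $U=\operatorname{diag}(e^{iv_n})$. For the Manakov interaction there are no further pointwise liftings, even nonlinear ones.

**Theorem 2.2 (Classification).** Consider the Manakov case over a connected open set $\Omega\subset\mathbb R^2$. Let $\Phi:\Omega\times\mathbb C^M\to\mathbb C^N$ be smooth in the real sense and not independent of $A$. The formula $\psi=\Phi(y,z,A(t,x))$ sends all smooth solutions of (2.2) to solutions of (2.1) if and only if $\Phi=U(y,z)A$, where $U^\dagger U=I$ and (2.3) holds.

**Proof.** Sufficiency follows from Lemma 2.1.

For necessity, recall that (2.2) has a smooth solution for any Schwartz initial data. Hence $A$, $A_x$ and $A_{xx}$ take arbitrary values at a point. Substitute $\Phi$ into (2.1) and eliminate $A_t$ and $\bar A_t$ by (2.2).

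The terms containing second $x$-derivatives add up to $\Phi_{\bar A}\bar A_{xx}$, so $\Phi_{\bar A}=0$. The only remaining term containing $A_x$ is $\frac12\Phi_{AA}(A_x,A_x)$, so $\Phi=UA+B$ with $U$ and $B$ depending on $(y,z)$. We are left with the identity

$$
|UA+B|^2(UA+B)-|A|^2UA+\left(\tfrac12\Delta_\perp U-\mathsf VU-UR\right)A+\tfrac12\Delta_\perp B-\mathsf VB=0 .
$$

Its cubic part is $(|UA|^2-|A|^2)UA=0$. At each point, therefore, either $U=0$ or $U^\dagger U=I$. Since $\Omega$ is connected and $U\not\equiv0$, the second alternative holds everywhere.

The part of degree one in each of $A$ and $\bar A$ is $|UA|^2B+((UA)^\dagger B)UA=0$. Multiplying by $B^\dagger$ gives $|A|^2|B|^2+|B^\dagger UA|^2=0$, so $B=0$. The linear part is then (2.3). ∎

A smooth map $\chi:\mathbb R^2\to S^{2N-1}\subset\mathbb C^N$ is *harmonic* if $\Delta_\perp\chi+|\nabla_\perp\chi|^2\chi=0$. Let $\mathcal H_N$ be the set of potentials

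$$
V=-\tfrac12|\nabla_\perp\chi|^2-\rho,\qquad \chi\text{ harmonic},\quad \rho\in\mathbb R. \tag{2.4}
$$

Equivalently, $V\in\mathcal H_N$ when for some real $\rho$ there is a solution of

$$
\tfrac12\Delta_\perp\chi-V\chi=\rho\chi,\qquad |\chi_1|^2+\dots+|\chi_N|^2=1. \tag{2.5}
$$

Indeed, (2.5) gives $0=\frac12\Delta_\perp|\chi|^2=|\nabla_\perp\chi|^2+2(V+\rho)$, and the converse is immediate. The set $\mathcal H_N$ is invariant under adding constants, and $\mathcal H_N\subset\mathcal H_{N+1}$.

**Corollary 2.3 (Exactly reducible traps).**

(a) The $N$-component Manakov system with a common trap $V$ on $\mathbb R^2$ admits a pointwise lifting for some $M$ and $R$ if and only if $V\in\mathcal H_N$.

(b) If $V\in\mathcal H_N$, then for every $M$ the $M$-component system (2.2) with $R=\rho I$ lifts to the $MN$-component system (2.1) with trap $V$.

(c) If $V\in\mathcal H_N$, there is also a lifting in which both systems have $2^{N-1}$ components.

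**Proof.** The first column of the matrix $U$ in Theorem 2.2 satisfies (2.5). Conversely, given (2.5), take $U=\chi\otimes I_M$. This proves (a) and (b).

For (c), use the Clifford recursion

$$
U_1=\chi_1,\qquad U_j=\begin{pmatrix}U_{j-1}&-\bar\chi_jI\\ \chi_jI&U_{j-1}^\dagger\end{pmatrix}. \tag{2.6}
$$

By induction, $U_j^\dagger U_j=U_jU_j^\dagger=(|\chi_1|^2+\dots+|\chi_j|^2)I$, so $U_N$ is unitary. Its entries solve the linear equation in (2.5), because that equation has real coefficients. ∎

These liftings preserve $|A|^2$. They therefore work for every interaction of the form $\Gamma(|\psi|^2)\psi$, including the defocusing one.

## 3. Scalar Gross–Pitaevskii Equation: Limits of Phase Lifting

For $N=M=1$, Theorem 2.2 gives $U=e^{iv}$ locally. Equation (2.3) then splits into $\Delta_\perp v=0$ and $V=-\frac12|\nabla_\perp v|^2-\rho$. Thus the construction of [7] is exhaustive in the scalar case.

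**Proposition 3.1.** Let $V=-\frac12|\nabla_\perp v|^2-\rho$ with $v$ harmonic. Then $V$ has no strict local minimum. If $v$ is harmonic near the closed unit disc, then

$$
\max_{y^2+z^2\le1}\left|V-\tfrac12(y^2+z^2)\right|\ge\tfrac14 .
$$

**Proof.** We have $\Delta_\perp V=-(v_{yy}^2+2v_{yz}^2+v_{zz}^2)\le0$. So the value of $V$ at the centre of a disc is at least its mean over the boundary. This excludes strict minima. If the maximum above is $\varepsilon$, it also gives $\varepsilon\ge\frac12-\varepsilon$. ∎

The same obstruction applies to each potential $V_n$ in the multicomponent lemma of [7].

## 4. Two-Component Manakov System: Vortices in Smooth Traps

From now on $w=y+iz$, $\partial=\partial_w$ and $\bar\partial=\partial_{\bar w}$. The vortex phases used in [7] are $v=\operatorname{Im}\ln f(w)$ with $f$ meromorphic. With two components, each of them can be realized without singularities.

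**Proposition 4.1.** For a nonconstant meromorphic function $f$ on $\mathbb C$, put

$$
U=\frac1{1+|f|^2}\begin{pmatrix}2f&|f|^2-1\\1-|f|^2&2\bar f\end{pmatrix},\qquad V=-\frac{4|f'|^2}{(1+|f|^2)^2}-\rho. \tag{4.1}
$$

Both are smooth on $\mathbb R^2$. The map $\psi=UA$ lifts every solution of the two-component Manakov system (2.2) with $R=\rho I$ to the system with common trap $V$.

**Proof.** Smoothness at poles follows by rewriting (4.1) in terms of $1/f$. Away from zeros and poles, write $\ln f=u+iv$. The first column of $U$ is the Belavin–Polyakov map $\chi=(e^{iv}\operatorname{sech}u,\,-\tanh u)$. It satisfies $\chi_{uu}+\chi_{vv}=-2\operatorname{sech}^2u\;\chi$.

Multiplying by the conformal factor $|f'/f|^2$ gives (2.5), which extends to the whole plane by continuity. Finally, $U$ is the matrix $U_2$ of (2.6). ∎

For $A_2=0$, the field $\psi_1$ has transverse phase $v$ and vanishes at the vortex cores, which are filled by $\psi_2$. Taking $f=\operatorname{sn}w$ puts the Jacobi vortex lattice of [7] in a smooth, bounded, doubly periodic trap.

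## 5. Multicomponent Manakov Systems: Exact Multi-Valley Traps

### 5.1. Construction

Fix $k,\kappa>0$, real numbers $s_1,\dots,s_n$, and angles $\theta_1,\dots,\theta_n$ that are pairwise distinct modulo $\pi$. Define $r>1$ by $k(r-r^{-1})=2\kappa$, and set

$$
\begin{gathered}
\lambda_j=re^{-i\theta_j},\qquad g=\frac{r^2+1}{r^2-1}=\frac{\sqrt{k^2+\kappa^2}}{\kappa},\\
\xi_j=\kappa(y\cos\theta_j+z\sin\theta_j)-s_j,\qquad d_j=ge^{-2\xi_j}.
\end{gathered} \tag{5.1}
$$

Introduce the constant matrices

$$
G_{jl}=\frac{\lambda_j\bar\lambda_l+1}{\lambda_j\bar\lambda_l-1},\qquad S_{jl}=\frac{\lambda_j-\lambda_l}{\lambda_j+\lambda_l}. \tag{5.2}
$$

Let $c_j(y,z)$ solve the real-linear system

$$
\sum_{l=1}^n\left(G_{jl}\bar c_l-S_{jl}c_l\right)+d_j\bar c_j=1,\qquad j=1,\dots,n. \tag{5.3}
$$

The trap is

$$
W=-2k\operatorname{Re}\,\bar\partial\sum_{j=1}^n\left(\lambda_jc_j+\frac{\bar c_j}{\bar\lambda_j}\right). \tag{5.4}
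$$

**Proposition 5.1 (Regularity).** System (5.3) has a unique solution at every point, and $\sum_jc_j$ is real. The trap $W$ is a rational function of $\tanh\xi_1,\dots,\tanh\xi_n$. It is real analytic, and it and all its derivatives are bounded on $\mathbb R^2$.

**Proof.** Multiply the left side of (5.3) by $c_j$ and sum over $j$. The skew-symmetric matrix $S$ drops out. Since $G_{jl}=1+2\sum_{p\ge1}(\lambda_j\bar\lambda_l)^{-p}$, the result is

$$
\Big|\sum_jc_j\Big|^2+2\sum_{p\ge1}\Big|\sum_jc_j\lambda_j^{-p}\Big|^2+\sum_jd_j|c_j|^2. \tag{5.5}
$$

The $\lambda_j$ are distinct, so by Vandermonde's determinant (5.5) is positive for $c\ne0$ whenever all $d_j\ge0$. Hence the homogeneous system has only the zero solution, and (5.3) is uniquely solvable. For its solution, $\sum_jc_j$ equals (5.5) and is real.

Put $b_j=gc_j$ and $f_j=(1+e^{-2\xi_j})^{-1}=\frac12(1+\tanh\xi_j)$. Since $G_{jj}=g$, the complex conjugate of (5.3) becomes

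$$
b_j+f_j(Tb)_j=f_j,\qquad (Tb)_j=\frac1g\sum_{l\ne j}\left(\bar G_{jl}b_l-\bar S_{jl}\bar b_l\right). \tag{5.6}
$$

This system is nondegenerate for all $f$ in the closed cube $[0,1]^n$. Indeed, a homogeneous solution has $b_j=0$ wherever $f_j=0$. The other equations form a homogeneous system (5.3) with $d_j=g(f_j^{-1}-1)\ge0$.

So $b$ is a rational function of $f$ with no poles on the cube. The derivatives of $f_j$ in $(y,z)$ are polynomials in $f_j$, which gives the remaining claims. ∎

### 5.2. Exact Transverse Modes

For a spectral parameter $\lambda\ne0$ define

$$
\Psi(\lambda)=E(\lambda)\mu(\lambda),\qquad E(\lambda)=\exp\left[\frac k2\left(\lambda w-\frac{\bar w}\lambda\right)\right], \tag{5.7}
$$

$$
\mu(\lambda)=1+\sum_{j=1}^n\left(c_j\frac{\lambda-\lambda_j}{\lambda+\lambda_j}-\bar c_j\frac{\lambda\bar\lambda_j+1}{\lambda\bar\lambda_j-1}\right). \tag{5.8}
$$

Since $|E(\lambda_j)|^2=e^{2(\xi_j+s_j)}$, the numbers $\beta_j=d_j|E(\lambda_j)|^2=ge^{2s_j}$ are positive constants.

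**Theorem 5.2.** Away from the poles of $\mu$,

$$
\tfrac12\Delta_\perp\Psi(\lambda)-W\Psi(\lambda)=-\tfrac12k^2\Psi(\lambda). \tag{5.9}
$$

For every $\zeta$ with $|\zeta|=1$,

$$
|\Psi(\zeta)|^2+\sum_{j=1}^n\gamma_j(\zeta)|\Psi(\lambda_j)|^2=1,\qquad \gamma_j(\zeta)=\frac{4(r^4-1)}{\beta_j|\zeta^2-\lambda_j^2|^2}>0. \tag{5.10}
$$

Hence $W\in\mathcal H_{n+1}$, with $\rho=-k^2/2$ and

$$
\chi=\left(\Psi(\zeta),\sqrt{\gamma_1}\,\Psi(\lambda_1),\dots,\sqrt{\gamma_n}\,\Psi(\lambda_n)\right).
$$

**Proof.** *Step 1: uniqueness.* At a fixed point $(y,z)$, call a rational function $h(\lambda)$ admissible if it has the following three properties.

1. Its only possible poles on the Riemann sphere are simple poles at $-\lambda_j$ and $1/\bar\lambda_j$.
2. $\overline{h(-1/\bar\lambda)}=h(\lambda)$.
3. $h(\lambda_j)=d_j\bar a_j$, where $a_j=-(2\lambda_j)^{-1}\operatorname{res}_{-\lambda_j}h$.

The first two properties say exactly that $h$ has the form (5.8), with $a_j$ in place of $c_j$ and a real constant $h_0$ in place of $1$. In that form,

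$$
h(\infty)=h_0+\sum_j(a_j-\bar a_j),\qquad h(0)=h_0-\sum_j(a_j-\bar a_j).
$$

The third property is system (5.3) for the $a_j$, with right side $h_0$.

Proposition 5.1 now has two consequences. First, $\mu$ is admissible and $\mu(0)=\mu(\infty)=1$. Second, an admissible function with $\operatorname{Re}h(\infty)=0$ vanishes identically.

*Step 2: the linear equation.* We have $\overline{E(-1/\bar\lambda)}=E(\lambda)$ and $E(-\lambda)=1/E(\lambda)$. In terms of $H=Eh$, properties 2 and 3 therefore read

$$
\overline{H(-1/\bar\lambda)}=H(\lambda),\qquad H(\lambda_j)=-\frac{\beta_j}{2\bar\lambda_j}\,\overline{\operatorname{res}_{-\lambda_j}H}.
$$

The coefficients here do not depend on $(y,z)$. So these relations are preserved by the real operator $\Delta_\perp+k^2-2W$. Thus

$$
h:=E^{-1}(\Delta_\perp+k^2-2W)\Psi=\Delta_\perp\mu+2k\lambda\,\bar\partial\mu-2k\lambda^{-1}\partial\mu-2W\mu
$$

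has properties 2 and 3. It is finite at $0$ and $\infty$ because $\mu(0)=\mu(\infty)=1$ for all $(y,z)$. Hence it is admissible.

At infinity, $\mu=1+\mu_1/\lambda+\cdots$ with $\mu_1=-2\sum_j(\lambda_jc_j+\bar c_j/\bar\lambda_j)$. Therefore $h(\infty)=2k\bar\partial\mu_1-2W$, whose real part is zero by (5.4). Step 1 gives $h=0$, which is (5.9).

*Step 3: constant intensity.* Put $P(\lambda)=\mu(\lambda)\mu(-\lambda)$. This function is even, satisfies $\overline{P(1/\bar\lambda)}=P(\lambda)$, and equals $1$ at infinity. It has at most simple poles at the $4n$ distinct points $\pm\lambda_j$, $\pm1/\bar\lambda_j$. Its residue at $-\lambda_j$ is

$$
-2\lambda_jc_j\,\mu(\lambda_j)=-2\lambda_jd_j|c_j|^2.
$$

These properties determine $P$, so

$$
P(\lambda)=1+4\sum_jd_j|c_j|^2\left[\frac{\lambda_j^2}{\lambda^2-\lambda_j^2}+\frac{\bar\lambda_j^2}{\lambda^{-2}-\bar\lambda_j^2}+1\right].
$$

At $\lambda=\zeta$ on the unit circle, the bracket equals

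$$
\operatorname{Re}\frac{\zeta^2+\lambda_j^2}{\zeta^2-\lambda_j^2}=\frac{1-r^4}{|\zeta^2-\lambda_j^2|^2}.
$$

Also $\mu(-\zeta)=\overline{\mu(\zeta)}$ and $|E(\zeta)|=1$, so $P(\zeta)=|\Psi(\zeta)|^2$. Finally, $|\Psi(\lambda_j)|^2=\beta_jd_j|c_j|^2$. This proves (5.10). ∎

**One valley.** For $n=1$, $\theta_1=0$ and $\zeta=1$, the formulas give $W=-\kappa^2\operatorname{sech}^2\xi_1$ and

$$
\chi=\left(-e^{ikz}\tanh\xi_1,\;e^{i\sqrt{k^2+\kappa^2}\,z}\operatorname{sech}\xi_1\right).
$$

### 5.3. Decoupling of the Valleys

The trap of a single valley does not depend on $k$. This parameter can therefore be used to weaken the interaction between valleys without changing their shape.

**Proposition 5.3.** Fix $n$, $\kappa$, $\theta_j$ and $s_j$. For every $m\ge0$,

$$
\Big\|W+\kappa^2\sum_{j=1}^n\operatorname{sech}^2\xi_j\Big\|_{C^m(\mathbb R^2)}=O(k^{-1})\qquad(k\to\infty). \tag{5.11}
$$

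**Proof.** We have $r=1+O(k^{-1})$ and $k/g=\kappa+O(k^{-2})$. For $j\ne l$, the entries $G_{jl}$ and $S_{jl}$ stay bounded, because $e^{i(\theta_j-\theta_l)}\ne\pm1$. So the constant operator $T$ in (5.6) is $O(k^{-1})$.

It follows that $b=(I+\operatorname{diag}(f)T)^{-1}f=f+O(k^{-1})$ on the cube, together with each derivative in $f$. The functions $f_j(y,z)$ are independent of $k$ and have bounded derivatives. Hence $b_j=f_j+O(k^{-1})$ in $C^{m+1}(\mathbb R^2)$.

To obtain (5.11), insert this into

$$
W=-\frac{2k}g\operatorname{Re}\sum_je^{-i\theta_j}\,\bar\partial\left(rb_j+r^{-1}\bar b_j\right)
$$

and use $\bar\partial f_j=\frac\kappa4e^{i\theta_j}\operatorname{sech}^2\xi_j$. ∎

### 5.4. Prescribed Vortex Lines

Vortices can be inserted without altering the trap.

**Proposition 5.4.** Let $w_l$ be finitely many distinct points, let $q_l$ be nonzero integers, and put $J=\sum_l(2|q_l|+1)$. Every trap (5.4) admits a solution of (2.5) with $n+J$ components whose first component has an isolated zero of winding number $q_l$ at each $w_l$.

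**Proof.** Consider the $J$ functions of $\lambda$ obtained by evaluating $\Psi$, $\partial^a\Psi$ and $\bar\partial^a\Psi$ at $w_l$, for $1\le a\le|q_l|$. We claim that they are linearly independent.

Each is $E(\lambda)|_{w=w_l}$ times a rational factor. For $\partial^a\Psi$ the factor has a pole of order exactly $a$ at $\infty$ and none at $0$. For $\bar\partial^a\Psi$ the roles of $0$ and $\infty$ are exchanged. For $\Psi$ the factor equals $1$ at both points. So the factors belonging to one $w_l$ are independent.

Terms from different $w_l$ cannot cancel. To see this, let $\lambda\to\infty$ along a ray on which the numbers $\operatorname{Re}(\lambda w_l)$ are distinct, so that one nonzero term dominates. This proves the claim.

By analyticity, the functions remain independent on the unit circle. Hence there are unimodular $\zeta_1,\dots,\zeta_J$ at which their evaluation matrix is invertible. A combination $u=\sum_p\alpha_p\Psi(\zeta_p)$ can therefore take any prescribed values of the listed derivatives.

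At $w_l$, set all these values to zero, except $\partial^{q_l}u=q_l!$ if $q_l>0$, or $\bar\partial^{|q_l|}u=|q_l|!$ if $q_l<0$. Since $4\partial\bar\partial u=(2W-k^2)u$, induction on the order shows that all mixed derivatives of order at most $|q_l|$ vanish there too. The leading Taylor term of $u$ is thus $(w-w_l)^{q_l}$ or $(\bar w-\bar w_l)^{|q_l|}$, respectively.

Averaging (5.10) over the $\zeta_p$ gives a solution of (2.5) whose first $J$ components are $J^{-1/2}\Psi(\zeta_p)$. A constant unitary rotation makes the first component a nonzero multiple of $u$. ∎

## 6. Universality of Exactly Reducible Traps

### 6.1. Placement of the Valleys

We approximate a potential by ridge functions, that is, functions of one linear coordinate [20]. The valleys in (5.11) all have the same sign and depth, so their amplitudes are not at our disposal. We encode the target in their spacing instead.

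**Lemma 6.1.** Let $p(s)=\sum_\nu p_\nu e^{i\nu s}$ be a real-valued finite sum with real frequencies $|\nu|\le1$ and $\sum|p_\nu|\le1$. Let $\ell\ge6$ and $X>0$. There are at most $3\ell(X+\ell)+1$ points $s_j$ such that, for all $m\ge0$ and $|s|\le X$,

$$
\Big|\partial_s^m\Big(\sum_j\operatorname{sech}^2(s-s_j)-2\ell-p(s)\Big)\Big|\le C_m\,\ell e^{-2\ell}. \tag{6.1}
$$

The constant $C_m$ depends only on $m$.

**Proof.** The Fourier transform of $\operatorname{sech}^2$ is $\sigma(\nu)=\pi\nu/\sinh(\pi\nu/2)$. It satisfies $\sigma(0)=2$, and $\sigma>1$ on $[-1,1]$. Define an entire function $\varphi$, real on the real axis, by

$$
\varphi(0)=0,\qquad \varphi'(u)=\ell+\sum_\nu\frac{p_\nu}{\sigma(\nu)}e^{i\nu u}.
$$

In the strip $|\operatorname{Im}u|\le1$ we have $|\varphi'-\ell|\le e<\ell/2$. So $\varphi$ is an increasing diffeomorphism of $\mathbb R$, and $\pm\operatorname{Im}\varphi(u\pm i)\ge\ell/2$ for real $u$.

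Put $s_j=\varphi^{-1}(j)$ for $j\in\mathbb Z$, and $\eta(u)=\partial_s^m\operatorname{sech}^2(s-u)$. Poisson summation for the Schwartz function $\eta\circ\varphi^{-1}$ gives

$$
\sum_{j\in\mathbb Z}\eta(s_j)=\sum_{a\in\mathbb Z}\int_{\mathbb R}\eta(u)\varphi'(u)e^{2\pi ia\varphi(u)}\,du .
$$

The term $a=0$ equals $\partial_s^m(2\ell+p(s))$. For $a\ne0$, move the contour to $\operatorname{Im}u=\operatorname{sgn}a$. No pole is crossed, since the poles of $\eta$ have $|\operatorname{Im}u|\ge\pi/2$. The term is then at most $C_m\ell e^{-\pi|a|\ell}$ in modulus. This proves (6.1) for the infinite sum.

Now keep only the points with $|s_j|\le X+\ell$. Since $\varphi'\le3\ell/2$, there are at most $3\ell(X+\ell)+1$ of them. Each unit interval contains at most $3\ell/2+1$ of the points $s_j$, and $|\eta(u)|\le C_me^{-2|s-u|}$ for real $u$. The discarded terms therefore contribute $O(\ell e^{-2\ell})$ on $|s|\le X$, with a constant depending only on $m$. ∎

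### 6.2. The Approximation Theorem

We write $O(N^{-\infty})$ for a quantity that decays faster than every power of $N$.

**Theorem 6.2 (Universality).** Let $V$ be any real smooth function on a neighbourhood of a closed disc $K\subset\mathbb R^2$. There are traps $W_N\in\mathcal H_N$ such that

$$
\|W_N-V\|_{C^m(K)}=O(N^{-\infty})\qquad\text{for every }m\ge0. \tag{6.2}
$$

For all large $N$ they have the following properties.

(a) $W_N$ is a constant plus a potential (5.4). In particular, it is elementary and real analytic, and it and all its derivatives are bounded on $\mathbb R^2$.

(b) There are an elementary map $\chi:\mathbb R^2\to S^{2N-1}$ and a real $\rho$ such that every solution of $iB_t+\frac12B_{xx}+|B|^2B=0$ gives an exact solution $\psi=e^{i\rho t}\chi(y,z)B(t,x)$ of

$$
i\psi_t+\tfrac12\nabla^2\psi-W_N\psi+|\psi|^2\psi=0 .
$$

The vector liftings of Corollary 2.3 hold in the same trap.

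(c) The component $\chi_1$ can be required to have smooth vortices of given nonzero charges at finitely many given points.

**Proof.** Translations only change the $s_j$, so we may assume that $K$ is centred at the origin. Call its radius $X_0$. Using a cutoff outside $K$, we may also assume that $V$ is smooth and doubly periodic, with Fourier coefficients $\hat V(\boldsymbol\nu)$.

Take an integer $\kappa\ge6$ with $\kappa^2\ge\sum|\hat V(\boldsymbol\nu)|$. Let $V^{(\kappa)}$ be the part of the Fourier series with $|\boldsymbol\nu|\le\kappa$. Then $\|V-V^{(\kappa)}\|_{C^m}=O(\kappa^{-\infty})$ for each $m$.

Group the nonzero wave vectors by the lines through the origin on which they lie. This gives

$$
V^{(\kappa)}=\hat V(0)-\kappa^2\sum_\theta p_\theta\big(\kappa(y\cos\theta+z\sin\theta)\big),
$$

with $L=O(\kappa^2)$ angles $\theta$. Each $p_\theta$ satisfies the hypotheses of Lemma 6.1.

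Apply the lemma to each $p_\theta$, with $\ell=\kappa$ and $X=\kappa X_0$. We obtain $n=O(\kappa^4)$ pairs $(\theta_j,s_j)$ such that, with $C_*=\hat V(0)+2L\kappa^3$,

$$
\Big\|V^{(\kappa)}-C_*+\kappa^2\sum_{j=1}^n\operatorname{sech}^2\xi_j\Big\|_{C^m(K)}=O\left(\kappa^{m+5}e^{-2\kappa}\right). \tag{6.3}
$$

Many of the angles coincide at this stage. The sum is finite and $K$ is compact, so we can make the angles pairwise distinct modulo $\pi$ while changing $\kappa^2\sum_j\operatorname{sech}^2\xi_j$ by at most $e^{-\kappa}$ in $C^\kappa(K)$.

With these angles fixed, use Proposition 5.3 to choose $k$ so large that the left side of (5.11), with $m=\kappa$, is at most $e^{-\kappa}$. Adding the four errors gives

$$
\|C_*+W-V\|_{C^m(K)}=O(\kappa^{-\infty})\qquad\text{for each fixed }m .
$$

By Theorem 5.2, $C_*+W\in\mathcal H_{n+1}$. By Proposition 5.4, the prescribed vortices can be included using $n+J$ components, where $J$ does not depend on $\kappa$. In either case at most $C_0\kappa^4$ components are needed, with $C_0$ independent of $\kappa$.

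For large $N$, take $\kappa=\lfloor(N/C_0)^{1/4}\rfloor$, put $W_N=C_*+W$, and set the unused components to zero. This proves (6.2) and (c). Proposition 5.1 gives (a), and Corollary 2.3 gives (b). ∎

For example, the parabolic trap on the unit disc is a limit of exactly reducible traps. By Proposition 3.1, its distance from the traps produced by harmonic phases is at least $1/4$.

In geometric terms, Theorem 6.2 says that the energy densities of harmonic maps from the plane into spheres are dense in $C^\infty(\mathbb R^2)$, up to additive constants.

### 6.3. Necessity of Many Components

**Theorem 6.3.** For fixed $N$, all potentials in $\mathcal H_N$ satisfy one nontrivial polynomial differential equation of order at most $8N$. Consequently, $\mathcal H_N$ is nowhere dense in $C^m(K)$ for every $m\ge8N$, and also in $C^\infty(K)$.

**Proof.** Write the harmonic map equation as

$$
\chi_{zz}=-\chi_{yy}-|\nabla_\perp\chi|^2\chi .
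$$

Differentiate it, using induction first on the total order and then on the number of $z$-derivatives. Every derivative of $\chi$ of order at most $8N+1$ becomes a universal polynomial in the real and imaginary parts of

$$
\partial_y^a\chi\quad(0\le a\le8N+1),\qquad \partial_y^a\partial_z\chi\quad(0\le a\le8N).
$$

Together with $\rho$, these are $2N(16N+3)+1=32N^2+6N+1$ real variables.

By (2.4), the derivatives of $V$ of order at most $8N$ are polynomials in the same variables. There are $(8N+1)(4N+1)=32N^2+12N+1$ such derivatives. Polynomials that outnumber their variables are algebraically dependent. Hence a nonzero polynomial $Q_N$ vanishes on these derivatives for every $V\in\mathcal H_N$.

The condition $Q_N=0$ at the centre of $K$ defines a closed set in each of the stated spaces. It has empty interior, because adding a suitable arbitrarily small polynomial to $V$ violates it. ∎

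## 7. Conclusion

For the Manakov system with a common trap, stationary pointwise lifting is governed exactly by harmonic maps into spheres. The harmonic phases of [7] are the maps into a circle. Two components already remove the singularities at the vortex cores. As the number of components grows, the reducible traps approximate every smooth potential on a disc, with an error that decays faster than any power. No fixed number of components has this density property.

These results have limits.

- The solutions are exact for $W_N$, and outside $K$ this trap need not resemble $V$.
- The rate (6.2) refers to liftings from $M$ to $MN$ components. Our lifting between systems of equal size uses $2^{N-1}$ components.
- By Theorem 2.2, the total density of any such lifting is uniform across the transverse plane, so nonzero lifted fields have infinite total mass.
- The transverse wave number $k$ is large, and we make no claim about stability.

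We leave open whether every smooth doubly periodic trap can be approximated uniformly on the whole plane by reducible traps with the same periods.
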